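\documentclass[reqno, oneside, 12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
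\numberwithin{equation}{section}

\title[A short proof of the uniform bound]{A short proof of the uniform bound for sums of Kloosterman sums of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldfeld and Sarnak gave an asymptotic formula for sums of Kloosterman sums with a multiplier system. For a wide class of multipliers of weight $\pm\frac12$, and frequencies of opposite signs, Sun made the error term uniform in all parameters. Under an arithmetic restriction on the frequencies, the exponent of their product in Sun's bound is $\frac{143}{588}$.

We give a short proof, which includes the underlying estimate for Sali\'e sums. It needs no restriction on the frequencies and yields the slightly smaller exponent $\frac{29}{120}$. The main step is to bound the norm of a Poincar\'e series of lowered weight.
\end{abstract}
\maketitle

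\section{Introduction: sums of Kloosterman sums}

Write $e(z)\defeq e^{2\pi iz}$. For the classical Kloosterman sums
\[S(m,n,c)\defeq\sum_{d\Mod c^*}e\Big(\frac{m\overline d+nd}c\Big),\qquad mn\neq0,\]
Weil's bound gives $\sum_{c\le X}S(m,n,c)/c\ll_\ep X^{1/2}|mnX|^\ep$. The Linnik--Selberg conjecture predicts that the factor $X^{1/2}$ is superfluous. Kuznetsov \cite{Ku} lowered the exponent of $X$ to $\frac16$ for fixed $m$ and $n$, and Sarnak and Tsimerman \cite{ST} made the dependence on $m$ and $n$ explicit.

Now let $\nu$ be a multiplier system of weight $k=\pm\frac12$ on $\Gamma=\Gamma_0(N)$. Write $\nu\big(\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}\big)=e(-\alpha_\nu)$ with $0\le\alpha_\nu<1$, put $\tilde n\defeq n-\alpha_\nu$, and set
\[S(m,n,c,\nu)\defeq\sum_{\substack{0\le a,d<c\\ \gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma}}\overline\nu(\gamma)\,e\Big(\frac{\tilde ma+\tilde nd}c\Big).\]
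Goldfeld and Sarnak \cite{GS} evaluated $\sum_{c\le X}S(m,n,c,\nu)/c$ for fixed $m$ and $n$, with main terms coming from the small eigenvalues of the Laplacian $\Delta_k$. Applications to series of Rademacher type require $X\asymp|\tilde m\tilde n|^{1/2}$, where a Weil bound gives only $|\tilde m\tilde n|^{1/4+\ep}$. Power savings in this range were obtained for particular multipliers by Ahlgren and Andersen \cite{AA}, Dunn \cite{Dunn}, and Ahlgren and Dunn \cite{AD}. Sun \cite{Sun} treated the following class, which contains the theta- and eta-multipliers and their quadratic twists.

\begin{definition}[{\cite[Definition~1.1]{Sun}}]\label{def}
Let $\nu_\theta$ be the theta-multiplier. The multiplier $\nu$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item There are positive integers $B,M$ with $4\mid M$, and an even fundamental discriminant $D$, such that $f(z)\mapsto f(Bz)$ takes the automorphic eigenfunctions of $\Delta_k$ for $(\Gamma_0(N),\nu)$ to automorphic eigenfunctions for $(\Gamma_0(M),\nu')$, where $\nu'\defeq\big(\frac{|D|}\cdot\big)\nu_\theta^{2k}$.
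\item Whenever $x>y>0$ and $x-y\gg x^{2/3}$,
\[\sum_{N|c\in[y,x]}\frac{|S(m,n,c,\nu)|}c\ll_{\nu,\ep}(\sqrt x-\sqrt y)|\tilde m\tilde nx|^\ep.\]
\end{enumerate}
\end{definition}

Let $\rho_j(n)$ be the Fourier coefficients, and $\frac14+r_j^2$ the eigenvalues, of an orthonormal basis of the square-integrable eigenfunctions (see Section~\ref{sec:back}). We prove the following.

\begin{theorem}\label{main}
Let $\nu$ be admissible, $\tilde m>0$, $\tilde n<0$ and $X\ge1$. Then
\[\sum_{N|c\le X}\frac{S(m,n,c,\nu)}c=\sum_{r_j\in i(0,\frac14]}\tau_j(m,n)\frac{X^{2s_j-1}}{2s_j-1}+O_{\nu,\ep}\Big(\big(|\tilde m\tilde n|^{\frac{29}{120}}+X^{\frac16}\big)|\tilde m\tilde nX|^\ep\Big),\]
where $s_j=\frac12+\im r_j$ and
\[\tau_j(m,n)=2^{3-2s_j}\,i^k\,\pi^{1-2s_j}\,\Gamma(2s_j-1)\,\overline{\rho_j(m)}\rho_j(n)\,|\tilde m\tilde n|^{1-s_j}.\]
\end{theorem}

\begin{remark}
The main theorem of \cite{Sun} (Theorem~1.2 there) is this formula with the exponent $\frac{143}{588}>\frac{29}{120}$, under the assumption that each of $B\tilde m$ and $B\tilde n$ is square-free or coprime to $M$. Theorem~\ref{main} contains that result, and also its extension \cite[Theorem~1.4]{Sun}, in which square factors enlarge the error term. For special multipliers, better exponents follow from Waldspurger's formula and hybrid subconvexity; see Andersen and Duke \cite{AnD} and Andersen and Wu \cite{AW}. For $\tilde m\tilde n>0$, see \cite{Sun2}.
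\end{remark}

Sun's proof combines two mean value estimates for Fourier coefficients. One extends \cite[Theorem~4.1]{AnD}. The other, which carries the power saving, extends \cite[Theorem~4.3]{AD} and follows the method of Duke \cite{Duke}. It rests on the same-sign Kuznetsov formula, on estimates for holomorphic cusp forms of all weights, on the bounds of Iwaniec \cite{Iw} and Waibel \cite{Wa} for sums of Kloosterman sums, and on a comparison of Eisenstein series of different levels. The proof also uses a bound towards Selberg's eigenvalue conjecture.

We quote none of these results. Our inputs are the spectral theorem, three textbook facts on exponential sums, and standard formulas for special functions. The argument is short for three reasons.
\begin{itemize}
\item We estimate the norm of a Poincar\'e series instead of using the same-sign trace formula. Holomorphic forms of higher weight never appear, and raising the level is one application of Cauchy's inequality.
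\item We take this series in weight $k-2$. This removes the theta functions from the spectral side and the main term from the sum of Sali\'e sums. As a result, the factorization of $n$ plays no role.
\item The resulting mean value estimate (Proposition~\ref{mean}) loses very little in the spectral parameter. We can therefore afford crude bounds for the Sali\'e sums and for the Bessel function.
\end{itemize}

Much of the framework is borrowed. The average over levels, the factorization of the Kloosterman sums, and the division into balanced and unbalanced ranges in Section~\ref{sec:salie} are due to Iwaniec \cite{Iw}. Mean value estimates were derived from inner products of Poincar\'e series by Kuznetsov \cite{Ku}, and a weight vanishing at the origin was used for this purpose in \cite[\S4]{AnD}. Grimmelt and Merikoski \cite{GM} use Poincar\'e-type series to avoid the trace formula in other problems. That theta functions give main terms in sums of half-integral weight Kloosterman sums is well known; see for instance \cite{Bl,TT}. The trace formula of Section~\ref{sec:kuz} is that of \cite[\S4]{AA} and \cite[\S6]{Sun}, and we include a condensed form of their proof.

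Section~\ref{sec:back} fixes the notation and states the quoted results. Sections~\ref{sec:kuz} and~\ref{sec:phi} treat the trace formula and its Bessel transform. Sections~\ref{sec:salie} and~\ref{sec:mean} prove the mean value estimate, and Section~\ref{sec:proof} deduces Theorem~\ref{main}.

\section{Background and notations}\label{sec:back}

Implied constants may depend on $\nu$, $N$, $B$, $M$ and $\ep$. The small number $\ep>0$ may change from line to line. Note that $|\tilde n|\gg1$ whenever $\tilde n\ne0$.

\subsection{Maass forms}
For the facts in this subsection see \cite{Ro}, \cite{Pr} or \cite[\S2]{DFI}. For $z=x+iy\in\HH$ and $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$, put $(f|_\ell\gamma)(z)\defeq e^{-i\ell\arg(cz+d)}f(\gamma z)$, with the argument in $(-\pi,\pi]$. For $\ell\equiv k\Mod2$, the maps $f\mapsto\overline\nu(\gamma)f|_\ell\gamma$ define a right action of $\Gamma/\{\pm I\}$. Its invariants are the automorphic functions of weight $\ell$. Inner products are taken over $\Gamma\backslash\HH$ with respect to $y^{-2}dx\,dy$. The Laplacian and the lowering operator are
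\[\Delta_k\defeq y^2(\partial_x^2+\partial_y^2)-iky\,\partial_x,\qquad L_k\defeq\tfrac k2+2iy\,\partial_{\bar z}.\]
The first commutes with $|_k$, and the second intertwines $|_k$ with $|_{k-2}$.

Let $\{v_j\}$ be an orthonormal basis of the square-integrable eigenfunctions of $\Delta_k$, and let $E_{\mathfrak a}$ run over the Eisenstein series at the singular cusps. We treat both parts of the spectrum together by writing
\[\int F(v)\,d\omega\defeq\sum_jF(v_j)+\sum_{\mathfrak a}\frac1{4\pi}\int_{\R}F\big(E_{\mathfrak a}(\cdot,\tfrac12+ir)\big)\,dr.\]
Each $v$ here satisfies $-\Delta_kv=(\frac14+r^2)v$. For $\tilde n\neq0$, its $n$-th Fourier term is
\[\rho(n)\,W_{\frac k2\sgn\tilde n,\,ir}(4\pi|\tilde n|y)\,e(\tilde nx),\]
where the Whittaker function $W$ is real. The parameter $r$ is real except for finitely many $v_j$, for which $r_j\in i(0,\frac14]$. If $r=\frac i4$, then $y^{-1/4}v$ or $y^{-1/4}\overline v$ is a holomorphic modular form. Hence
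\begin{equation}\label{bottom}
\rho(m)\rho(n)=0\qquad\text{if }r=\tfrac i4\text{ and }\tilde m\tilde n<0.
\end{equation}
Suppose that $f,g$ are smooth and automorphic of weight $k$, and that $f,g,\Delta_kf,\Delta_kg$ are bounded. Parseval's identity and Green's formula $\|L_kf\|^2=\langle-\Delta_kf,f\rangle-\frac k2(1-\frac k2)\|f\|^2$ give
\begin{equation}\label{parseval}
\langle f,g\rangle=\int\langle f,v\rangle\overline{\langle g,v\rangle}\,d\omega,\qquad
\|L_kf\|^2=\int\Big(r^2+\frac{(1-k)^2}4\Big)|\langle f,v\rangle|^2\,d\omega.
\end{equation}

\subsection{Exponential sums}
We have $\nu_\theta(\gamma)=(\frac cd)\epsilon_d^{-1}$, where $\epsilon_d=1$ or $i$ according as $d\equiv1$ or $3\Mod4$. We use three facts from \cite[Chapters~11 and~12]{IK}. The first is Sali\'e's formula: if $h\geq1$ and $(h,2l)=1$, then
\begin{equation}\label{salie}
\sum_{d\Mod h^*}\leg dh e\Big(\frac{l(d+\overline d)}h\Big)=\epsilon_h\sqrt h\leg lh\sum_{y^2\equiv1\Mod h}e\Big(\frac{2ly}h\Big).
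\end{equation}
The second is the P\'olya--Vinogradov inequality, supplemented by M\"obius inversion for the principal character. If $\psi$ is any Dirichlet character modulo $q$, with mean value $\delta_\psi$, then
\begin{equation}\label{pv}
\sum_{1\le v\le y}\psi(v)=\delta_\psi y+O(q^{\frac12+\ep})\qquad(y>0).
\end{equation}
The third is Weil's bound for incomplete Kloosterman sums: for any integer $l$ and interval $I$,
\begin{equation}\label{weil}
\sum_{v\in I,\ (v,q)=1}e\Big(\frac{l\overline v}q\Big)\ll(l,q)\Big(\frac{|I|}q+q^{\frac12+\ep}\Big).
\end{equation}

\section{Poincar\'e series and the trace formula in the mixed-sign case}\label{sec:kuz}

Let $\Gamma_\infty$ be the stabilizer of $\infty$. For $\tilde n\ne0$, $\re s>1$ and $\ell\equiv k\Mod 2$, Selberg's Poincar\'e series is
\[\U_n^\ell\defeq\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline\nu(\gamma)\,f_{n,s}|_\ell\gamma,\qquad f_{n,s}(z)\defeq(4\pi|\tilde n|y)^se^{-2\pi|\tilde n|y}e(\tilde nx).\]
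It is bounded, uniformly in $\im s$, because $\sum_{\Gamma_\infty\backslash\SL_2(\Z)}|f_{n,s}(\gamma z)|$ is bounded on the standard fundamental domain. With $\kappa=\frac k2\sgn\tilde n$ we have $\Delta_kf_{n,s}=s(s-1)f_{n,s}+(\kappa-s)f_{n,s+1}$, so \eqref{parseval} applies to $\U_n^k$. From now on
\[s=\tfrac32+it\quad(t\in\R),\qquad\Lambda(t,r)\defeq|\Gamma(1+it+ir)\Gamma(1+it-ir)|^2.\]
Unfolding and the integral \cite[7.621.11]{GR} give
\begin{equation}\label{coef}
\frac{\langle\U_n^k,v\rangle}{4\pi|\tilde n|}=\overline{\rho(n)}\int_0^\infty W_{\kappa,ir}(y)e^{-y/2}y^{s-2}dy=\overline{\rho(n)}\,\frac{\Gamma(1+it+ir)\Gamma(1+it-ir)}{\Gamma(s-\kappa)}.
\end{equation}

\begin{lemma}\label{geom}
Let $\tilde m>0$, $\tilde n\ne0$ and $A\defeq4\pi\sqrt{|\tilde m\tilde n|}$. Writing $u=A/c$, we have
\[\langle\U_m^\ell,\U_n^\ell\rangle=\delta_{mn}A+i^{-\ell}A\sum_{N|c>0}\frac{S(m,n,c,\nu)}c\,u^2\int_\R\int_{-\pi/2}^{\pi/2}e^{i\ell\theta-2it\xi-uE}\cos\theta\,d\theta\,d\xi,\]
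where $E=e^{i\theta}\ch\xi$ if $\tilde n>0$, and $E=\ch(\xi-i\theta)$ if $\tilde n<0$.
\end{lemma}

\begin{proof}
Unfold $\U_n^\ell$ and insert the series for $\U_m^\ell$. The trivial coset gives $\delta_{mn}A\,\Gamma(2)$. A double coset $\Gamma_\infty\gamma\Gamma_\infty$ with $c>0$ gives the integral of $\overline\nu(\gamma)(f_{m,s}|_\ell\gamma)\overline{f_{n,s}}$ over $\HH$. Substitute $cz+d=i|\tilde m/\tilde n|^{1/2}e^{\xi-i\theta}$. Then $y^{-2}dx\,dy=d\xi\,d\theta/\cos^2\theta$, and
\[4\pi|\tilde n|\Big(z+\frac dc\Big)=iue^{\xi-i\theta},\qquad4\pi\tilde m\Big(\gamma z-\frac ac\Big)=iue^{-\xi+i\theta}.\]
Hence $(f_{m,s}|_\ell\gamma)\overline{f_{n,s}}=i^{-\ell}e\big(\frac{\tilde ma+\tilde nd}c\big)(u\cos\theta)^3e^{i\ell\theta-2it\xi-uE}$. Everything converges absolutely, since the series of absolute values are bounded.
\end{proof}

Define
\[\check\phi(r)\defeq\ch\pi r\int_0^\infty K_{2ir}(u)\phi(u)\frac{du}u.\]

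\begin{proposition}\label{kuz}
For $\tilde m>0$, $\tilde n<0$ and $\phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{trace}
\sum_{N|c>0}\frac{S(m,n,c,\nu)}c\,\phi\Big(\frac Ac\Big)=\frac{2i^kA}\pi\int\frac{\overline{\rho(m)}\rho(n)}{\ch\pi r}\,\check\phi(r)\,d\omega.
\end{equation}
\end{proposition}

\begin{proof}
Let $t\ge0$ and $G\defeq\Gamma(s-\frac k2)\Gamma(\overline s+\frac k2)$. A contour shift and Cauchy's beta integral \cite[(5.12.5)]{DLMF} give, respectively,
\begin{equation}\label{shift}
\int_\R e^{-2it\xi-u\ch(\xi-i\theta)}d\xi=2e^{2t\theta}K_{2it}(u),\qquad\int_{-\pi/2}^{\pi/2}e^{(ik+2t)\theta}\cos\theta\,d\theta=\frac\pi{2G}.
\end{equation}
Compute $G\langle\U_m^k,\U_n^k\rangle$ by Lemma~\ref{geom}, and again by \eqref{parseval} and \eqref{coef}. With $\phi_t(u)\defeq u^2K_{2it}(u)$, the result is
\[\pi i^{-k}\sum_{N|c>0}\frac{S(m,n,c,\nu)}c\,\phi_t\Big(\frac Ac\Big)=A\int\overline{\rho(m)}\rho(n)\Lambda(t,r)\,d\omega.\]
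Since $\int_0^\infty K_{2it}(u)K_{2ir}(u)u\,du=\frac12\Lambda(t,r)$ by \cite[6.576.4]{GR}, this is \eqref{trace} for $\phi_t$. For $\phi\in C_c^\infty(0,\infty)$, put $f(u)=u^{-2}\phi(u)$. Kontorovich--Lebedev inversion \cite[\S10.43(v)]{DLMF} states that
\[\phi(u)=\frac{16}{\pi^2}\int_0^\infty\phi_t(u)\,\check f(t)\,t\sh\pi t\,dt.\]
So \eqref{trace} follows by integrating over $t$, once we check absolute convergence for fixed $m$, $n$ and $\phi$.

The first formula in \eqref{shift} gives $e^{2t\theta}|K_{2it}(u)|\le K_0(u\cos\theta)\ll(u\cos\theta)^{-1/2}$. Taking $\theta=\frac\pi2-\frac1{1+t}$, we get $e^{\pi t}\phi_t(u)\ll(1+t)^{1/2}u^{3/2}$, which is summable over $u=A/c$. By Cauchy's inequality and Stirling's formula,
\[e^{\pi t}A^2\int|\rho(m)\rho(n)|\Lambda(t,r)\,d\omega\le e^{\pi t}|G|\,\|\U_m^k\|\,\|\U_n^k\|\ll_{m,n}(1+t)^2.\]
Finally, $\check f(t)$ decays faster than any power of $t$, by repeated integration by parts with Bessel's equation $(u^2-(u\partial_u)^2)K_{2it}=4t^2K_{2it}$.
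\end{proof}

\section{Estimating \texorpdfstring{$\check\phi$}{the transform} for a single test function}\label{sec:phi}

\begin{setting}\label{set}
Let $A\gg1$, $Y\defeq A^{29/30}$ and $X\ge\max(1,Y)$. Choose a smooth function $0\le\phi\le1$ such that, for real $c>0$,
\[\phi(A/c)=1\quad\text{if }Y\le c\le X,\qquad\phi(A/c)=0\quad\text{if }c\le Y/2\text{ or }c\ge X+X^{2/3},\]
and such that $\psi(\xi)\defeq\phi(e^\xi)$ satisfies $\int|\psi'|\ll1$ and $\int|\psi''|\ll X^{1/3}$. Note that $\int\psi\ll\log2X$.
\end{setting}

\begin{lemma}\label{bessel}
In Setting~\ref{set}, for real $r$ we have
\begin{align}
\check\phi(r)&\ll(1+|r|)^{-\frac12}X^\ep,\label{b1}\\
\check\phi(r)&\ll|r|^{-\frac32}\min\big(1,X^{\frac13}/|r|\big)X^\ep\qquad\text{if }|r|\ge\max(1,2A/Y).\label{b2}
\end{align}
For $r=it$ with fixed $0<t<\frac14$ we have
\begin{equation}\label{b3}
\frac{\check\phi(r)}{\ch\pi r}=2^{2t-1}\frac{\Gamma(2t)}{2t}\Big(\frac XA\Big)^{2t}+O_t\big(1+X^{\frac16}A^{-\frac12}\big).
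\end{equation}
\end{lemma}

\begin{proof}
For $|r|\le1$, \eqref{b1} follows from $|K_{2ir}(u)|\le K_0(u)\ll\log2X$ on the support of $\phi$. As $\check\phi$ is even, we may now take $r\ge1$. The real function $f(\xi)\defeq\ch(\pi r)K_{2ir}(e^\xi)$ satisfies $f''=-Qf$, where $Q\defeq4r^2-e^{2\xi}$. Its energy $\mathcal E\defeq f'^2+Qf^2$ therefore satisfies $\mathcal E'=-2e^{2\xi}f^2$ and $\mathcal E(+\infty)=0$. The expansion of $K_{2ir}(u)$ at $u=0$ has leading term $\re\big(\Gamma(2ir)(u/2)^{-2ir}\big)$, so
\[\mathcal E(-\infty)=4r^2|\Gamma(2ir)|^2\ch^2\pi r=\pi r\coth\pi r\ll r.\]
Consequently
\[\int_\R e^{2\xi}f^2\,d\xi\ll r,\qquad\text{and}\qquad f\ll r^{-\frac12},\quad f'\ll r^{\frac12}\quad\text{when }e^\xi\le r.\]
By the first bound and Cauchy's inequality, $\int_{e^\xi\ge r}|f|\,d\xi\ll r^{-1/2}$. Since $\check\phi(r)=\int f\psi$, this and the second bound give \eqref{b1}.

If $r\ge2A/Y$, then $e^\xi\le r$ on the support of $\psi$. There $1/Q$ and its first two derivatives are $O(r^{-2})$. Now \eqref{b2} follows from
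\[\check\phi(r)=-\int f''\,\frac\psi Q=\int f'\Big(\frac\psi Q\Big)'=-\int f\Big(\frac\psi Q\Big)''.\]

For \eqref{b3}, use $K_{2t}(u)=2^{2t-1}\Gamma(2t)u^{-2t}+O_t(\min(u^{2t},u^{-2t}))$, valid for all $u>0$. The error contributes $O_t(1)$. Since $Y\ll A$,
\[\int_0^\infty\phi(u)u^{-2t}\frac{du}u=\frac{(X/A)^{2t}}{2t}+O_t\big(1+X^{-\frac13}(X/A)^{2t}\big),\]
and we finish with $(X/A)^{2t}\le1+(X/A)^{1/2}$.
\end{proof}

\section{Averaging Sali\'e sums over the level}\label{sec:salie}

Condition (1) of Definition~\ref{def} persists when $M$ is replaced by a multiple. We assume from now on that $D\mid M$ and $BN\mid M$. In this section $n$ is any positive integer, $\eta\defeq2k=\pm1$, and for $M\mid c$ we write
\[S(c)\defeq S(n,n,c,\nu')=\sum_{d\Mod c^*}\leg{|D|c}d\epsilon_d^{\eta}\,e\Big(\frac{n(d+\overline d)}c\Big).\]

\begin{proposition}\label{iw}
Let $P\defeq n^{1/10}$, and let $\PP$ be the set of primes $p\in(P,2P]$ with $p\nmid Mn$. Suppose that $\Phi\in C^1(0,\infty)$ satisfies
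\begin{equation}\label{hyp}
\Phi(x)\ll\min(1,x),\qquad\Phi'(x)\ll1,\qquad\int_0^\infty\Phi(x)(e^{ix}+\eta e^{-ix})\frac{dx}{x^{3/2}}=0.
\end{equation}
Then
\[\sum_{p\in\PP}\ \sum_{pM|c>0}\frac{S(c)}c\,\Phi\Big(\frac{4\pi n}c\Big)\ll n^{\frac9{20}+\ep}.\]
\end{proposition}

Every positive multiple of $M$ factors uniquely as $c=gh$, where $M\mid g\mid(Mn)^\infty$ and $(h,Mn)=1$. The last condition is equivalent to $(h,gn)=1$. Since $4\mid g$, the Kronecker symbols $(\frac{|D|g}\cdot)$ and $(\frac{gn}\cdot)$ are even Dirichlet characters modulo $g$ and $gn$, respectively.

\begin{lemma}\label{factor}
For each $g$ there is a function $\beta$ on $(\Z/g\Z)^\times$, with $|\beta|\le1$ and $\beta(-h)=\eta\beta(h)$, such that
\begin{equation}\label{fac}
\frac{S(gh)}{gh}=\frac{\beta(h)}{\sqrt h}\leg{gn}h\sum_{\substack{ab=h\\(a,b)=1}}e\Big(2n\Big(\frac{\overline{ga}}b-\frac{\overline{gb}}a\Big)\Big).
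\end{equation}
\end{lemma}

\begin{proof}
Quadratic reciprocity gives $(\frac hd)=(\frac dh)\epsilon_d^{h-1}$. Apply the Chinese remainder theorem, and then \eqref{salie} with $l=n\overline g$. The roots of $y^2\equiv1\Mod h$ correspond to the coprime factorizations $h=ab$ through $y\equiv-1\Mod a$, $y\equiv1\Mod b$. This gives \eqref{fac} with
\[\beta(h)=\frac{\epsilon_h}g\sum_{d\Mod g^*}\leg{|D|g}d\epsilon_d^{\eta+h-1}\,e\Big(\frac{n\overline h(d+\overline d)}g\Big).\]
Now replace $(h,d)$ by $(-h,-d)$. We have $\epsilon_{-h}=i^h\epsilon_h$. From $\epsilon_{-d}=i\epsilon_d^{-1}$ and $2\eta\equiv2\Mod4$ we get $\epsilon_{-d}^{\eta-h-1}=i^{\eta-h-1}\epsilon_d^{\eta+h-1}$. Thus $\beta(-h)=i^{\eta-1}\beta(h)=\eta\beta(h)$.
\end{proof}

In particular $S(gh)/gh\ll h^{-1/2+\ep}$. For all $Z>0$ we have the elementary bounds
\begin{equation}\label{elem}
\sum_{h\ge1}h^{-\frac12+\ep}\min(1,Z/h)\ll Z^{\frac12+\ep},\qquad\sum_{g|(Mn)^\infty}g^{-\ep}=\prod_{p|Mn}(1-p^{-\ep})^{-1}\ll n^\ep.
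\end{equation}
They imply
\begin{equation}\label{triv}
\sum_{M|c>0}\frac{|S(c)|}c\min(1,Z/c)\ll Z^{\frac12+\ep}n^\ep.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{iw}]
Put $H\defeq n/P=P^9$, so that the required bound is $H^{1/2}n^\ep$. The modulus $gh$ is counted $\varpi(h)\ll h^\ep$ times, where $\varpi(h)$ is the number of $p\in\PP$ dividing $h$. By \eqref{elem}, the terms with $g>P$ contribute $O(H^{1/2}n^\ep)$, and there are only $O(n^\ep)$ values $g\le P$. So we fix $g\le P$. The terms with $h\le H$ contribute $O(H^{1/2}n^\ep)$, and we discard them.

Reciprocity gives
\[2n\Big(\frac{\overline{ga}}b-\frac{\overline{gb}}a\Big)\equiv\frac{2n}{gab}-\frac{4n\overline{gb}}a-\frac{2n\overline{ab}}g\Mod1,\]
and the left side changes sign when $a$ and $b$ are interchanged. By Lemma~\ref{factor}, it remains to bound
\begin{equation}\label{rest}
\sum_\pm\sum_{1\le a<b}\big(\varpi(a)+\varpi(b)\big)\,G_\pm(a,b)\,w_\pm(ab).
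\end{equation}
Here $G_\pm(a,b)\defeq0$ unless $a$, $b$, $gn$ are pairwise coprime, in which case
\[G_\pm(a,b)\defeq\leg{gn}{ab}\beta(ab)\,e\Big(\mp\frac{2n\overline{ab}}g\Big)e\Big(\mp\frac{4n\overline{gb}}a\Big).\]
Also $w_\pm(h)\defeq0$ for $h\le H$, while
\[w_\pm(h)\defeq h^{-\frac12}\Phi(Z/h)e^{\pm iZ/h}\quad\text{for }h>H,\qquad Z\defeq4\pi n/g.\]
By \eqref{hyp}, for every $C>0$,
\begin{equation}\label{var}
\sup_{h\ge C}|w_\pm(h)|\ll C^{-\frac12}\min(1,Z/C),\qquad\operatorname*{Var}_{h\ge C}w_\pm(h)\ll ZC^{-\frac32},
\end{equation}
where the total variation includes the jump at $H$. Without the truncation at $H$, the integral of $w_++\eta w_-$ would vanish, by \eqref{hyp} with $x=Z/h$. Hence
\begin{equation}\label{zero}
\int_0^\infty(w_++\eta w_-)\,dh\ll\int_0^Hh^{-\frac12}dh\ll H^{\frac12}.
\end{equation}

\smallskip\noindent\emph{The terms with $a\le P$.} Here $\varpi(a)=0$, and the condition $a<b$ follows from $ab>H$. Fix $a$ and $p\in\PP$, and write $b=pv$. As a function of $v\in\Z$, $G_\pm(a,pv)$ is $(\frac{gn}v)$ times a function on $(\Z/ag\Z)^\times$ that is bounded by $1$. Expand the latter in Dirichlet characters. By Parseval's identity and Cauchy's inequality, the absolute values of the coefficients sum to at most $\sqrt{ag}$. So \eqref{pv} with modulus $agn$ gives
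\[\sum_{1\le v\le y}G_\pm(a,pv)=\mu_\pm y+O\big(ag\,n^{\frac12+\ep}\big),\]
where $\mu_\pm$ is the mean value of the summand and $|\mu_\pm|\le1$. Since $G_-(a,b)=\eta G_+(a,-b)$, we have $\mu_-=\eta\mu_+$. Partial summation with \eqref{var} and \eqref{zero} gives
\[\sum_\pm\sum_{v\ge1}G_\pm(a,pv)w_\pm(apv)\ll\frac{H^{1/2}}{ap}+ag\,n^{\frac12+\ep}ZH^{-\frac32}\ll\frac{H^{1/2}}{ap}+aP^{\frac32}n^\ep.\]
Summing over $a\le P$ and $p\in\PP$, we get $O\big((H^{1/2}+P^{9/2})n^\ep\big)=O(H^{1/2}n^\ep)$.

\smallskip\noindent\emph{The terms with $a>P$.} We treat the two signs separately. In the part of \eqref{rest} containing $\varpi(a)$, write $(a,b)=(pu,v)$ with $p\in\PP$. In the part containing $\varpi(b)$, write $(a,b)=(u,pv)$. In either case, let $T$ be the sum over $p\in\PP$, $U\le u<2U$, $V\le v<2V$, where $U,V\ge1$ are powers of $2$. Put $C\defeq PUV$. If $T\ne0$, then $C\gg H$ and $a\ll C^{1/2}\ll b$ throughout this range.

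Once the class of $p$ modulo $g$ is fixed, the factor $\beta(ab)e(\mp2n\overline{ab}/g)$ does not depend on $p$. Apply Cauchy's inequality in this class, $u$ and $v$, and drop the condition $(v,gn)=1$ by positivity. This gives
\[|T|^2\le gUV\!\!\sum_{\substack{U\le u<2U\\(u,gn)=1}}\ \sum_{\substack{p_1,p_2\in\PP\\p_1\equiv p_2\Mod g}}\Big|\sum_ve\Big(\mp4n\Big(\frac{\overline{gb_1}}{a_1}-\frac{\overline{gb_2}}{a_2}\Big)\Big)w_\pm(p_1uv)\overline{w_\pm(p_2uv)}\Big|.\]
Here $(a_i,b_i)$ is formed from $p_i,u,v$, and $v\in[V,2V)$ is subject to $P<a_i<b_i$ and $\gcd(a_i,b_i)=1$. By \eqref{var}, the supremum and the total variation in $v$ of the product of the two weights are $O(\Theta)$, where
\[\Theta\defeq ZC^{-2}\min(1,Z/C).\]
So the sum over $v$ is $O(V\Theta)$ when $p_1=p_2$.

Suppose that $p_1\ne p_2$ and that the sum over $v$ is not empty. Then $v$ runs over the integers in an interval that are coprime to $q$, and the exponential is $e(l\overline v/q)$, where
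\[\begin{array}{lll}
q=p_1p_2u,&l=\mp4n\overline g\,(p_2-p_1)&\text{in the first case},\\[2pt]
q=u,&l=\mp4n\overline{gp_1p_2}\,(p_2-p_1)&\text{in the second case}.
\end{array}\]
In both cases $(l,q)=(p_1-p_2,u)$ and $q>P$. In the first case $q\ll PC^{1/2}$ and $V\gg C^{1/2}$, and in the second $q\ll C^{1/2}$ and $V\gg C^{1/2}/P$. Since $C\gg P^9$, in both cases $\sqrt q/V\ll PC^{-1/4}\ll P^{-1}$. By \eqref{weil} and partial summation, the sum over $v$ is
\[\ll(p_1-p_2,u)\,V\Theta P^{-1}C^\ep.\]
The greatest common divisor sums to $O(UP^\ep)$ over $u$, and there are $O(P^2/g)$ pairs $p_1\neq p_2$. Altogether
\[|T|^2\ll g(UV)^2\,\Theta\,\Big(P+\frac Pg\Big)C^\ep\ll H\min(1,n/C)\,C^\ep.\]
Taking square roots and summing over $U$ and $V$ gives $O(H^{1/2}n^\ep)$.
\end{proof}

\section{One estimate for the coefficients of Maass forms}\label{sec:mean}

For $R\ge1$, let $\Omega(R)$ be the part of the spectrum on which $R\le1+|r|<2R$ and $r\ne\frac i4$.

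\begin{proposition}\label{mean}
Suppose that $\nu$ satisfies condition \textup{(1)} of Definition~\ref{def}. For all $\tilde n\ne0$ and $R\ge1$,
\[\mathcal M_n(R)\defeq R^{k\sgn\tilde n}|\tilde n|\int_{\Omega(R)}\frac{|\rho(n)|^2}{\ch\pi r}\,d\omega\ll R^2+R\,|\tilde n|^{\frac9{20}+\ep}.\]
\end{proposition}

\begin{remark}
The parameter $r=\frac i4$ must be omitted, since $y^{1/4}\sum_{j\in\Z}e(j^2z)$ has $n|\rho(n)|^2\asymp n^{1/2}$ for every square $n\ge1$. For the same reason it should be omitted from \cite[Proposition~8.2]{Sun}. By \eqref{bottom}, it does not affect the mixed-sign case.
\end{remark}

We first construct the weight function. Let $\Psi(t)\defeq t^{-2}\sin^4t$ and $\widehat\Psi(\xi)\defeq\int_\R\Psi(t)e^{-2it\xi}dt$. Then $\Psi\ge0$, and $\Psi\gg1$ on $[1,3]$. The function $\widehat\Psi$ is bounded and supported in $[-2,2]$, and $\int\widehat\Psi=\pi\Psi(0)=0$. Put
\[F(x,\lambda)\defeq x^2\int_{-\pi/2}^{\pi/2}e^{i(k-2)\theta-\lambda xe^{i\theta}}\cos\theta\,d\theta,\qquad\Phi(x)\defeq\int_{-2}^2\widehat\Psi(\xi)\,F\Big(x,\ch\frac\xi R\Big)\,d\xi.\]

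\begin{lemma}\label{weight}
Uniformly in $R\ge1$, the function $\Phi$ satisfies \eqref{hyp} and $\Phi(x)\ll\min(1,x/R^2)$.
\end{lemma}

\begin{proof}
We have $\int_{-\pi/2}^{\pi/2}e^{-x\cos\theta}\cos\theta\,d\theta\ll\min(1,x^{-2})$. Hence, for $1\le\lambda\le\ch2$,
\[F\ll\min(1,x^2),\qquad\partial_xF\ll1,\qquad\partial_\lambda F\ll x.\]
The first two bounds give the first two conditions in \eqref{hyp}. Since $\int\widehat\Psi=0$, we may subtract $F(x,1)$ from $F(x,\ch\frac\xi R)$ in the definition of $\Phi$. The third bound then gives $\Phi(x)\ll x/R^2$.

It suffices to check the last condition in \eqref{hyp} for $F(\cdot,\lambda)$ with $\lambda>1$. The double integral over $x$ and $\theta$ converges absolutely, and
\[\int_0^\infty x^{\frac12}e^{-x(\lambda e^{i\theta}\mp i)}dx=\frac{\Gamma(\frac32)}{(\lambda e^{i\theta}\mp i)^{3/2}}=\Gamma(\tfrac32)\sum_{j\ge0}\binom{-3/2}j\frac{(\mp i)^j}{\lambda^{j+3/2}}\,e^{-i(j+\frac32)\theta}.\]
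In the combination $e^{ix}+\eta e^{-ix}$, only the terms with $(-1)^j=\eta$ survive. For these terms $J\defeq j+\frac72-k$ is an odd integer with $J\ge3$. Therefore $\int_{-\pi/2}^{\pi/2}e^{-iJ\theta}\cos\theta\,d\theta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mean}]
Complex conjugation replaces $(k,\nu,\tilde n)$ by $(-k,\overline\nu,-\tilde n)$ and preserves condition (1). So we may assume that $\tilde n>0$.

\smallskip\noindent\emph{Lowering the weight.} Since $e(\tilde nz)$ is holomorphic, $L_kf_{n,s}=(\frac k2-s)f_{n,s}$, and hence $L_k\U_n^k=(\frac k2-s)\U_n^{k-2}$. By \eqref{parseval} and \eqref{coef},
\[\|\U_n^{k-2}\|^2=(4\pi\tilde n)^2\int|\rho(n)|^2\,\frac{\big(r^2+\frac14(1-k)^2\big)\Lambda(t,r)}{|\Gamma(\frac52-\frac k2+it)|^2}\,d\omega.\]
On $\Omega(R)$ we have $r^2+\frac14(1-k)^2\gg R^2$, because $r=\frac i4$ is excluded and only finitely many $r_j$ are imaginary. Let $1+|r|\le t\le2+|r|$. Then $t/R\in[1,3]$, and by Stirling's formula the fraction above is
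\[\gg\frac{R^2\cdot Re^{-2\pi t}}{R^{4-k}e^{-\pi t}}\gg\frac{R^{k-1}}{\ch\pi r}.\]
By positivity,
\begin{equation}\label{step1}
\mathcal M_n(R)\ll\frac R{\tilde n}\int_\R\|\U_n^{k-2}\|^2\,\Psi(t/R)\,dt.
\end{equation}

\smallskip\noindent\emph{Raising the level.} For $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_0(M)$, put $\gamma^*\defeq\begin{psmallmatrix}a&Bb\\c/B&d\end{psmallmatrix}\in\Gamma$, so that $\gamma^*(Bz)=B\gamma z$. The spectral theorem provides a nonzero eigenfunction, namely some $v_j$ or an Eisenstein series. Applying condition (1) to it shows that $\nu(\gamma^*)=\nu'(\gamma)$. Taking $\gamma=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$, we see that $n'\defeq B\tilde n$ is a positive integer.

For $M\mid q$, let $\V_q$ be the Poincar\'e series of weight $k-2$ and index $n'$ for $(\Gamma_0(q),\nu')$. The group $\Gamma'\defeq\Gamma_0(q)^*$ has the same covolume as $\Gamma_0(q)$, so its index in $\Gamma$ is $I_q\defeq[\Gamma_0(N):\Gamma_0(q)]$. The function $\U'(z)\defeq\V_q(z/B)$ is the sum of $\overline\nu(\gamma)f_{n,s}|_{k-2}\gamma$ over $\Gamma'_\infty\backslash\Gamma'$. Since $[\Gamma_\infty:\Gamma'_\infty]=B$,
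\[B\,\U_n^{k-2}=\sum_{\gamma\in\Gamma'\backslash\Gamma}\overline\nu(\gamma)\,\U'|_{k-2}\gamma.\]
Cauchy's inequality gives $B^2\|\U_n^{k-2}\|^2\le I_q\|\V_q\|^2$, where the last norm is taken over $\Gamma_0(q)\backslash\HH$. By Lemma~\ref{geom},
\[\frac{\|\V_q\|^2}{4\pi n'}=1+i^{2-k}\sum_{q|c>0}\frac{S(n',n',c,\nu')}c\int_\R e^{-2it\xi}F\Big(\frac{4\pi n'}c,\ch\xi\Big)d\xi.\]
Inserting this in \eqref{step1}, we obtain, uniformly in $q$,
\begin{equation}\label{key}
\mathcal M_n(R)\ll RI_q\bigg(R\int_\R\Psi+i^{2-k}\sum_{q|c>0}\frac{S(n',n',c,\nu')}c\,\Phi\Big(\frac{4\pi n'}c\Big)\bigg).
\end{equation}
The expression in parentheses is real and nonnegative.

\smallskip\noindent\emph{Choosing the level.} With $q=M$, Lemma~\ref{weight} and \eqref{triv} give
\[\mathcal M_n(R)\ll R^2+R\,(n'/R^2)^{\frac12}n'^{\,\ep}=R^2+n'^{\frac12+\ep}.\]
This suffices if $R\ge n'^{1/20}$ or if $n'$ is bounded. Otherwise, form $P$ and $\PP$ from $n'$ as in Proposition~\ref{iw}. Only $O(1)$ primes exceeding $P$ divide $Mn'$, so $|\PP|\gg P/\log P$. Also $I_{pM}\ll P$ for $p\in\PP$. Average \eqref{key} over $q=pM$ with $p\in\PP$, and apply Proposition~\ref{iw} with Lemma~\ref{weight}. This gives
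\[\mathcal M_n(R)\ll PR^2+R\,n'^{\frac9{20}+\ep}.\]
Since $PR\le n'^{3/20}$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Recall that $A=4\pi\sqrt{|\tilde m\tilde n|}\gg1$ and $Y=A^{29/30}$. The error term we need is $O(\mathcal R)$, where
\[\mathcal R\defeq\big(A^{\frac{29}{60}}+X^{\frac16}\big)(AX)^\ep.\]
By \eqref{bottom}, we may ignore $r=\frac i4$ both in the main term and in \eqref{trace}. As $\tilde m$ and $\tilde n$ have opposite signs, Cauchy's inequality and Proposition~\ref{mean} give
\begin{equation}\label{cs}
A\int_{\Omega(R)}\frac{|\rho(m)\rho(n)|}{\ch\pi r}\,d\omega\ll\sqrt{\mathcal M_m(R)\mathcal M_n(R)}\ll R^2+R^{\frac32}A^{\frac9{20}+\ep}.
\end{equation}
In particular, $A|\rho_j(m)\rho_j(n)|\ll A^{9/20+\ep}$ for each of the finitely many imaginary $r_j$.

Suppose first that $X<Y$. By condition (2) of Definition~\ref{def}, the sum of Kloosterman sums is $O(Y^{1/2}A^\ep)=O(\mathcal R)$. Each main term is $\ll A|\rho_j(m)\rho_j(n)|(X/A)^{2s_j-1}\ll\mathcal R$. This proves the theorem in this case.

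Now let $X\ge Y$, and take $\phi$ from Setting~\ref{set}. Condition (2), applied to $c\le Y$ and to $X\le c\le X+X^{2/3}$, gives
\[\sum_{N|c\le X}\frac{S(m,n,c,\nu)}c=\sum_{N|c>0}\frac{S(m,n,c,\nu)}c\,\phi\Big(\frac Ac\Big)+O(\mathcal R).\]
We apply Proposition~\ref{kuz} to the right side. By \eqref{b3} with $2t=2s_j-1$, an imaginary parameter $r_j$ contributes
\[\frac{2i^kA}\pi\,\overline{\rho_j(m)}\rho_j(n)\,2^{2s_j-2}\,\frac{\Gamma(2s_j-1)}{2s_j-1}\Big(\frac XA\Big)^{2s_j-1}+O(\mathcal R)=\tau_j(m,n)\frac{X^{2s_j-1}}{2s_j-1}+O(\mathcal R).\]

Divide the real parameters among the sets $\Omega(R)$ with $R=1,2,4,\dots$, and put $R_0\defeq2+2A/Y\asymp A^{1/30}$. By \eqref{b1} and \eqref{cs}, the sets with $R\le R_0$ contribute
\[\ll(AX)^\ep\sum_{R\le R_0}\big(R^{\frac32}+RA^{\frac9{20}}\big)\ll A^{\frac1{30}+\frac9{20}}(AX)^\ep\ll\mathcal R.\]
By \eqref{b2} and \eqref{cs}, the remaining sets contribute
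\[\ll(AX)^\ep\sum_{R>R_0}\min\big(1,X^{\frac13}/R\big)\big(R^{\frac12}+A^{\frac9{20}}\big)\ll\big(X^{\frac16}+A^{\frac9{20}}\big)(AX)^\ep\ll\mathcal R.\]
This proves Theorem~\ref{main}.\qed

\end{document}
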